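# Kazhdan sets, irreducible subrepresentations, and equidistribution beyond Moore groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Groups are Hausdorff, representations are unitary and strongly continuous, and subrepresentations are nonzero. For a nonempty set $Q\subset G$ and a vector $\xi$ of a representation $\pi$, put
$$\delta_Q(\xi)=\sup_{g\in Q}\|\pi(g)\xi-\xi\|.$$
The vector is *$(Q,\varepsilon)$-invariant* if $\delta_Q(\xi)<\varepsilon\|\xi\|$. The set $Q$ is *Kazhdan* if, for some $\varepsilon>0$, every representation with such a vector has a nonzero invariant vector. Call $Q$ *admissible* if it generates $G$ and either $Q$ has nonempty interior or $G$ is locally compact.

### Previous results

Badea and Grivaux [BG] proved two criteria. The first extends a theorem of Bekka and Valette [BV]. The second answers a question of Shalom [BHV, §7.12].

**Theorem I** ([BG, Theorem 2.5]). *An admissible set $Q$ is Kazhdan if*

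$(*)$ *for some $\varepsilon>0$, every representation with a $(Q,\varepsilon)$-invariant vector has a finite-dimensional subrepresentation.*

This is an equivalent form of their core result, [BG, Theorem 2.3]; see the end of §4.

**Theorem II** ([BG, Theorem 2.1]). *Let $G$ be a second countable locally compact Moore group, that is, one whose irreducible representations are all finite-dimensional. Suppose $\frac1N\sum_{k\le N}\pi(g_k)\to0$ for all but countably many $\pi\in\widehat G$. Then $Q=\{g_k\}$ is Kazhdan if it generates $G$. In any case, if sets $W_n$ increase to $G$, some $Q\cup W_n$ is Kazhdan.*

Chatterji, Witte Morris and Shah [CMS] later showed that a subset of a nilpotent locally compact group, or of a connected real split solvable Lie group, is Kazhdan exactly when its image in the abelianization is. Kazhdan subsets of $\mathbb Z$ were studied further in [BG2, BGM]. To my knowledge, Theorems I and II remain the best criteria of their kind.

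### New results

A representation is *factorial* if $\pi(G)''$ is a factor. Irreducible representations of any dimension are factorial.

**Theorem A.** *Let $G$ be any topological group, $R$ a closed solvable normal subgroup, and $Q$ an admissible set. Suppose that, for some $\varepsilon>0$, every representation with a $(Q,\varepsilon)$-invariant vector has a subrepresentation that is either finite-dimensional, or factorial and nontrivial on $R$. Then $Q$ is Kazhdan.*

Theorem I is the case $R=\{e\}$. For a large class of groups, the dimension restriction disappears entirely.

Let $\mathcal S$ consist of the centre-free connected simple Lie groups and the groups $\mathbf S(k)^+$, where $\mathbf S$ is an adjoint isotropic $k$-simple group over a $p$-adic field $k$. Let $\mathcal C$ be the smallest class of topological groups that contains the trivial group and contains $G$ whenever one of the following holds:

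- **(C1)** $G/N\in\mathcal C$ for a closed normal subgroup $N$ that is abelian or has property (T).
- **(C2)** $G$ has an open normal subgroup of finite index in $\mathcal C$.
- **(C3)** $G=H\times S$ with $H\in\mathcal C$ and $S\in\mathcal S$.

As checked in §4, $\mathcal C$ contains all Moore groups, all virtually solvable topological groups, all almost connected locally compact groups, and all linear algebraic groups over local fields of characteristic zero. Many of its members are not of type I.

**Theorem B.** *An admissible subset $Q$ of a group $G\in\mathcal C$ is Kazhdan if and only if*

**(F)** *for some $\varepsilon>0$, every representation with a $(Q,\varepsilon)$-invariant vector has a factorial subrepresentation.*

*In particular, "finite-dimensional" can be replaced by "irreducible" in Theorem I.*

Call a sequence $(g_k)$, with repetitions allowed, *partially equidistributed off $E\subset\widehat G$* if there is $c>0$ such that
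$$\limsup_N\frac1N\sum_{k\le N}\operatorname{Re}\langle\pi(g_k)\xi,\xi\rangle\le1-c$$
for every irreducible $\pi\notin E$ and every unit vector $\xi$.

**Theorem C.** *Let $G$ be second countable and locally compact.*

1. *Suppose $G\in\mathcal C$ and $Q$ contains a sequence that is partially equidistributed off a countable set. If $Q$ generates $G$, it is Kazhdan. If $G$ is compactly generated and $W_n$ increases to $G$, some $Q\cup W_n$ is Kazhdan.*
2. *Conversely, every Kazhdan set in $G$ contains a sequence that is partially equidistributed off the trivial representation.*

The exceptional representations may be infinite-dimensional. Example 7.2 shows that compact generation cannot then be omitted.

For $\mathbb Z$, the setting of Shalom's question, even countability can be weakened. A subgroup of $\mathbb T=\mathbb R/\mathbb Z$ is *Polishable* if it carries a finer Polish group topology. Call $E\subset\mathbb T$ *thin* if no uncountable Polishable subgroup is covered by countably many translates of $E$. Countable sets are thin, and so are some sets of Hausdorff dimension $1$ (§6).

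**Theorem D.**

1. *If $\{n_k\}$ generates $\mathbb Z$ and $(n_k)$ is partially equidistributed off a thin set, then $\{n_k\}$ is Kazhdan.*
2. *For every uncountable Polishable subgroup $H\subset\mathbb T$, there is a sequence $(n_k)$ with generating, non-Kazhdan range such that $\frac1N\sum_{k\le N}e^{2\pi in_kx}\to0$ for all $x\notin H$.*

Thus the thin sets form the largest permissible family of exceptional sets that is closed under subsets and under unions of countably many translates.

I do not know whether Theorem B holds for all groups. The main new ingredient is Proposition 3.1.

## 2. Preliminaries

Call $Q$ *standard* if it is a symmetric generating neighbourhood of $e$. If $Q$ is admissible, the closure $Q'$ of $(Q\cup Q^{-1}\cup\{e\})^m$ is standard for large $m$; in the locally compact case this follows from Baire's theorem. Since $\delta_Q\le\delta_{Q'}\le m\delta_Q$, it suffices to prove Theorems A and B for standard sets. We write $\delta=\delta_Q$.

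Let $P$ denote the projection onto the invariant vectors. The vector $P\xi$ lies in the closed convex hull of the orbit of $\xi$. The set $Q$ is Kazhdan exactly when $\|\xi-P\xi\|\le C\delta(\xi)$ in all representations, for some constant $C$.

Call a representation *diffuse* if it has no factorial subrepresentation. Condition (F) says that, for some $\varepsilon_0>0$,
$$\delta(\xi)\ge\varepsilon_0\|\xi\|\quad\text{in every diffuse representation.}\tag{1}$$
This condition passes to quotient groups. Direct sums of diffuse representations are diffuse. If the centre of $\pi(G)''$ contains a non-atomic unital von Neumann subalgebra, then $\pi$ is diffuse, because a factorial subrepresentation would give a normal character of that subalgebra.

We use the standard form of a von Neumann algebra [H]. Suppose $\pi(G)$ normalizes a von Neumann algebra $M$. Then $G$ has a representation on $L^2(M)$, trivial on the elements that centralize $M$. There is an equivariant bijection $\omega\mapsto\omega^{1/2}$ from the normal positive functionals onto a closed convex cone in $L^2(M)$. It satisfies $\|\omega^{1/2}\|^2=\omega(1)$ and
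$$\|\omega_1^{1/2}-\omega_2^{1/2}\|^2\le\|\omega_1-\omega_2\|\le\|\omega_1^{1/2}-\omega_2^{1/2}\|\,\|\omega_1^{1/2}+\omega_2^{1/2}\|.$$
In particular, the state $\omega_\xi$ of a unit vector $\xi$ satisfies
$$\delta(\omega_\xi^{1/2})^2\le2\delta(\xi).\tag{2}$$

## 3. Abelian normal subgroups

**Proposition 3.1.** *Let $Q$ be a standard subset of a topological group $G$ satisfying* (F). *Let $A$ be a closed abelian normal subgroup. If the image of $Q$ in $G/A$ is Kazhdan, then $Q$ is Kazhdan.*

We keep these hypotheses throughout the section. If $Q$ is not Kazhdan, we find small circle-valued cocycles over ergodic actions of $G/A$. A spectral estimate shows that multiplying one small cocycle by another usually changes its spectral measure on $A$. A random infinite product then contradicts (1).

### Means

A *mean* $\nu$ is a state on $\ell^\infty(Q)$, written as an integral. Bounded vector-valued functions are integrated weakly. Put
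$$D_\nu(\xi)=\Big(\int\|\pi(g)\xi-\xi\|^2\,d\nu\Big)^{1/2}\le\delta(\xi).$$
If $\nu$ is symmetric, the operator $\Delta_\nu=1-\int\pi(g)\,d\nu$ is positive, and $2\langle\Delta_\nu\xi,\xi\rangle=D_\nu(\xi)^2$.

**Lemma 3.2.** *There are a symmetric mean $\nu_0$ and $C\ge1$ such that $\|\xi-P\xi\|\le\frac C2D_{\nu_0}(\xi)$ in every representation trivial on $A$.*

*Proof.* Consider the functions $g\mapsto\|\pi(g)\xi-\xi\|^2$ on $Q$, where $\xi$ is a unit vector in a representation of $G/A$ without invariant vectors. Direct sums show that they form a convex set. For some $\kappa>0$, this set misses the open convex set $\{u\in\ell^\infty_{\mathbb R}(Q):\sup u<\kappa^2\}$. A separating functional is bounded above on the latter set, hence positive. After normalization it is a mean taking values at least $\kappa^2$ on the former set. Symmetrize it and take $C=\max(1,2/\kappa)$. ∎

Fix
$$\gamma=\frac1{72C^4},\qquad\theta=\frac\gamma{16}.$$
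Call a symmetric mean $\nu$ *good* if $\|\xi-P\xi\|\le CD_\nu(\xi)$ in every representation trivial on $A$.

### Cocycles

A *space* is a compact space $X$ with an action of $G$ by homeomorphisms, trivial on $A$, and an invariant Radon probability measure. We require the Koopman representation $f\mapsto gf=f\circ g^{-1}$ on $L^2(X)$ to be continuous. The space is *ergodic* if its invariant $L^2$ functions are constant.

A *cocycle* is an $L^2$-continuous family of functions $\alpha(g)\in C(X)$ of modulus one, with $\alpha(gh)=\alpha(g)\cdot g\alpha(h)$. Measurable actions and cocycles take this form on the Gelfand spectrum of $L^\infty$. We call $\alpha$ ergodic if $X$ is. Define
$$\rho_\alpha(g)f=\alpha(g)\cdot gf,\qquad\|\alpha\|_\nu=\Big(\int\|\alpha(g)-1\|_2^2\,d\nu\Big)^{1/2},$$
and define the *type* of $\alpha$ by
$$\chi_\alpha(a)=\int_X\alpha(a)\qquad(a\in A).$$

The cocycle identity gives $\alpha(aa')=\alpha(a)\alpha(a')$ and $\alpha(gag^{-1})=g\alpha(a)$ for $a,a'\in A$. Thus $\alpha|_A$ defines an equivariant map from $X$ to the compact dual $\widehat A$ of the discrete group $A$. The image measure has Fourier transform $\chi_\alpha$.

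A joining of two spaces is a space, and cocycles can be pulled back to it and multiplied. We need two facts.

**(J1)** *If $Z$ is an extension of an ergodic space $X$, the invariant functions on $Z$ are independent of the functions on $X$.* Indeed, $Pf=\int f$ for $f\in L^2(X)$.

**(J2)** *If $\alpha,\beta$ are ergodic and $\chi_\alpha\chi_\beta\ne\chi_\alpha$, then $\chi_{\alpha\beta}\ne\chi_\alpha$ on some ergodic joining.* Indeed, the joinings form a compact convex set whose extreme points are ergodic. Each $\chi_{\alpha\beta}(a)$ is a continuous affine function of the joining, with value $\chi_\alpha(a)\chi_\beta(a)$ at the product measure. Apply the Krein–Milman theorem.

### Two spectral estimates

**Lemma 3.3.** *Let $\nu$ be good, and let $\alpha$ be an ergodic cocycle on $X$ with $\|\alpha\|_\nu\le\theta$. In $\rho_\alpha$, the spectral subspace of $\Delta_\nu$ for $[0,\gamma]$ is spanned by a unit eigenvector $\xi$, with eigenvalue $\lambda$, where*
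$$\lambda\le\theta^2/2,\qquad\|\xi-1\|_2\le\theta/\sqrt\gamma.$$
*After pulling $\alpha$ back to any extension $Z$ of $X$, the spectrum of $\Delta_\nu$ lies in $\{\lambda\}\cup[\gamma,2]$.*

*Proof.* Work on $Z$. Let $P$ and $D^0$ refer to the Koopman representation, and $D^\alpha$ to $\rho_\alpha$. For $f\in L^2(Z)$, put $v=P|f|$. Then
$$\big\||f|-v\big\|\le CD^0(|f|)\le CD^\alpha(f).$$
By (J1),
$$\|(\alpha(g)-1)\,gf\|\le\|\alpha(g)-1\|_2\|f\|+2\big\||f|-v\big\|.$$
Consequently
$$\|f-Pf\|\le CD^0(f)\le3C^2D^\alpha(f)+C\theta\|f\|.$$
Let $L_Z$ be the spectral subspace of $\Delta_\nu$ for $[0,\gamma]$. For $f\in L_Z$ we have $D^\alpha(f)\le\sqrt{2\gamma}\|f\|$, so the last bound is at most $(\frac12+C\theta)\|f\|$. Hence $P$ is injective on $L_Z$.

In particular $\dim L_X\le1$. Since $\langle\Delta_\nu1,1\rangle\le\theta^2/2<\gamma$, the dimension is one and $\lambda\le\theta^2/2$. The squared distance from $1$ to $L_X$ is at most $\theta^2/(2\gamma)$. Choosing $\int\xi>0$ therefore gives $\|\xi-1\|^2\le\theta^2/\gamma$.

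For invariant $v\in L^2(Z)$, (J1) shows that $v\xi$ lies in $L^2(Z)$, is a $\lambda$-eigenvector, and satisfies $P(v\xi)=v\int\xi$. Thus $P$ maps these vectors onto its whole range. By injectivity they exhaust $L_Z$. ∎

**Lemma 3.4.** *Let $\beta$ be an ergodic cocycle with $\|\beta\|_{\nu_0}\le\theta/2$, such that $\rho_\beta$ has no nonzero invariant vector. There is a mean $\nu_\beta$ such that every ergodic cocycle $\alpha$ with*
$$\|\alpha\|_{\nu_0}\le\theta/2\quad\text{and}\quad\chi_\alpha\chi_\beta=\chi_\alpha$$
*satisfies $\|\alpha\|_{\nu_\beta}^2\ge\gamma/64$.*

*Proof.* **Choice of the mean.** By Lemma 3.3, the kernel of $\Delta_{\nu_0}$ in $\rho_\beta$ has dimension at most one. Since $Q$ generates $G$, some $g_0\in Q$ fixes no nonzero vector of this kernel. Let $\nu_1$ be the average of the point masses at $g_0^{\pm1}$, and put
$$\nu=(1-\theta^2/8)\nu_0+(\theta^2/8)\nu_1.$$
Then $\nu$ is good, $\Delta_\nu$ is injective in $\rho_\beta$, and $\|\cdot\|_{\nu_0}\le\theta/2$ implies $\|\cdot\|_\nu\le\theta$. So Lemma 3.3 gives a unit eigenvector $\eta_0$ in $\rho_\beta$ with eigenvalue $0<\lambda'\le\theta^2/2$.

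In $\tau=\rho_\beta\oplus\rho_{\bar\beta}$, put $\eta=(\eta_0\oplus\bar\eta_0)/\sqrt2$ and $b_g=\tau(g)\eta-\eta$. The coefficient of $\eta$ is real, so
$$\langle b_g,\eta\rangle=-\tfrac12\|b_g\|^2,\qquad\int b_g\,d\nu=-\lambda'\eta,\qquad\int\|b_g\|^2d\nu=2\lambda'.$$
Define $d\nu_\beta=\|b_g\|^2d\nu/(2\lambda')$.

Now let $\alpha$ be as in the statement, and take $\xi,\lambda$ from Lemma 3.3 for the mean $\nu$.

**The spectrum of $\Delta_\nu$ in $\rho_\alpha\otimes\tau$ lies in $\{\lambda\}\cup[\gamma,2]$.** Let $X,Y$ be the spaces of $\alpha,\beta$, and let $(X',\alpha')$ be a second copy of $(X,\alpha)$. The cocycle $\alpha\beta$ on $X\times Y$ has the same type as $\alpha'$. We can therefore form the relatively independent joining $Z$ of $X\times Y$ and $X'$ over $\widehat A$. On $Z$, the cocycle $\sigma=\alpha\beta\overline{\alpha'}$ satisfies $\sigma(a)=1$ almost everywhere for each $a\in A$. Thus $\rho_\sigma$ is trivial on $A$.

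If $v\ne0$ is a Koopman-invariant function on $Z$, then (J1) gives, in $\rho_\sigma$,
$$D_\nu(v)\le(2\|\alpha\|_\nu+\|\beta\|_\nu)\|v\|\le3\theta\|v\|.$$
As $3C\theta<1$, the projection of $v$ onto the $\rho_\sigma$-invariant vectors is nonzero.

Let $w$ be the projection of $1$ onto those vectors. The function $|w|$ is Koopman-invariant, so multiplication by $v=1_{\{w=0\}}$ commutes with $\rho_\sigma$. The projection of $v$ is therefore $vw=0$, which forces $v=0$.

Multiplication by $w/|w|$ now intertwines $\rho_{\alpha'}$ and $\rho_{\alpha\beta}$ unitarily on $L^2(Z)$. The latter contains $\rho_\alpha\otimes\rho_\beta$, so Lemma 3.3 proves the claim for this summand. The hypothesis says that $\chi_\beta=1$ wherever $\chi_\alpha\ne0$. Hence the same argument applies to $\bar\beta$.

**Conclusion.** Put $a_g=\rho_\alpha(g)\xi-\xi$ and
$$\zeta=\xi\otimes\eta,\qquad r=\int a_g\otimes b_g\,d\nu,\qquad I=\int\|a_g\|^2\|b_g\|^2d\nu.$$
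Expanding $(\xi+a_g)\otimes(\eta+b_g)$ gives
$$(\Delta_\nu-\lambda)\zeta=\lambda'\zeta-r.$$
Also $\|r\|^2\le I$ and $\operatorname{Re}\langle r,\zeta\rangle=I/4$. The spectrum of $\Delta_\nu-\lambda$ lies in $\{0\}\cup[\gamma/2,2]$, so
$$\lambda'^2+I\ge\|(\Delta_\nu-\lambda)\zeta\|^2\ge\frac\gamma2\langle(\Delta_\nu-\lambda)\zeta,\zeta\rangle=\frac\gamma2\Big(\lambda'-\frac I4\Big).$$
Since $\lambda'\le\gamma/4$, we obtain $I\ge\gamma\lambda'/8$. Equivalently, $\int\|a_g\|^2d\nu_\beta\ge\gamma/16$. Finally,
$$\|a_g\|\le\|\alpha(g)-1\|_2+2\|\xi-1\|_2\le\|\alpha(g)-1\|_2+\sqrt\gamma/8.$$
Hence $\|\alpha\|_{\nu_\beta}\ge\sqrt\gamma/4-\sqrt\gamma/8=\sqrt\gamma/8$. ∎

### A supply of small cocycles

The extraction of a rank-one spectral projection below follows an idea used in [NPS] and [CMS].

**Lemma 3.5.** *Suppose $Q$ is not Kazhdan. Let $\varepsilon>0$ and let $F\subset A$ be finite. There are finitely many ergodic cocycles $\beta_j$, and weights $q_j>0$ summing to $1$, such that no $\rho_{\beta_j}$ has a nonzero invariant vector and:*

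1. *$\sum_jq_j\|\beta_j(g)-1\|_2^2\le\varepsilon^2$ for all $g\in Q$;*
2. *$\|\beta_j\|_{\nu_0}\le\varepsilon$ and $\|\beta_j(a)-1\|_2\le\varepsilon$ for all $j$ and all $a\in F$.*

*Proof.* Take a representation $(\pi,\mathcal H)$ without invariant vectors and a unit vector $\xi$ with $\delta(\xi)\le t$. Below, $o(1)$ refers to $t\to0$.

Put $M=\pi(A)'$. This is a type I von Neumann algebra with centre $\pi(A)''$, and $A$ acts trivially on $L^2(M)$. By (2) and Lemma 3.2, $P\omega_\xi^{1/2}$ is within $o(1)$ of $\omega_\xi^{1/2}$. It lies in the positive cone. Thus $M$ has a $G$-invariant normal state $\omega$ with $\|\omega-\omega_\xi\|=o(1)$.

On the central support of $\omega$, identify the centre with $L^\infty(X,\mu)$, where $\mu$ is given by $\omega$. By the structure of type I algebras,
$$\omega(y)=\int\operatorname{Tr}(h_xy_x)\,d\mu(x),\qquad h_x\ge0,\quad\operatorname{Tr}h_x=1.$$
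The trace $\int\operatorname{Tr}\,d\mu$ is characterized by giving each abelian projection the measure of its central support. It is therefore $G$-invariant, and so is $h$. Hence $p=1_{(1/2,1]}(h)$ commutes with $\pi(G)$, and its fibres have rank at most one.

The projection $p_\xi$ onto $\overline{\pi(A)''\xi}$ also has fibres of rank at most one, and $\omega(p_\xi)=1-o(1)$. Therefore
$$\omega(p)\ge\int(2\|h_x\|-1)\,d\mu\ge2\omega(p_\xi)-1=1-o(1),$$
and $\|p\xi\|=1-o(1)$.

The algebra $\pi(A)''$ is maximal abelian on $p\mathcal H$. We may thus identify $p\mathcal H$ with $L^2(X_0)$, where $X_0\subset X$ is invariant. On this space $\pi(g)$ and the Koopman operator induce the same automorphism of $L^\infty(X_0)$. Hence $\pi|_{p\mathcal H}=\rho_\alpha$ for a cocycle $\alpha$.

Invariant functions in $L^\infty(X_0)$ are central in $\rho_\alpha(G)''$. The part of $\rho_\alpha$ over the non-atomic part of the invariant $\sigma$-algebra is therefore diffuse. By (1), the component of $p\xi$ there has norm at most $t/\varepsilon_0$.

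For small $t$, finitely many invariant atoms $Y_j$ consequently carry a component of norm at least $1/2$. Normalize this component and the measures on the ergodic spaces $Y_j$. We obtain
$$\xi'=\bigoplus_j\sqrt{q_j}\,\xi_j,\qquad\|\xi_j\|_2=1,\qquad\delta(\xi')\le2t.$$

Write $\xi_j=u_j|\xi_j|$ with $|u_j|=1$. A nonnegative unit function $f$ satisfies $\|f-1\|^2\le2\|f-\int f\|^2$. Applying Lemma 3.2 to $|\xi'|$ in the Koopman representation shows that $u=\bigoplus\sqrt{q_j}\,u_j$ is within $2\sqrt2Ct$ of $\xi'$. Hence $\delta(u)\le8Ct$. The cocycles $\beta_j(g)=\bar u_j\,\alpha(g)\,gu_j$ satisfy
$$\sum_jq_j\|\beta_j(g)-1\|_2^2\le(8Ct)^2\qquad(g\in Q),$$
and each $\rho_{\beta_j}$ embeds in $\pi$.

Choose $m$ with $F\subset Q^m$. Then
$$\sum_jq_j\Big(\|\beta_j\|_{\nu_0}^2+\sum_{a\in F}\|\beta_j(a)-1\|_2^2\Big)\le(1+|F|m^2)(8Ct)^2.$$
For small $t$, the indices violating assertion 2 have total weight at most $1/2$. Discard them and renormalize. Assertion 1 then also holds when $t$ is small enough. ∎

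### Proof of Proposition 3.1

Suppose $Q$ is not Kazhdan, and put $\varepsilon=\min(\theta/2,\varepsilon_0/2)$. We split atoms repeatedly, in the spirit of the constructions of continuous measures in [FT, BG2].

**Construction.** Stage $n$ is a finite family of ergodic cocycles $(X_i,\alpha_i)$ with probability weights $p_i$. Let $(Z_n,\alpha^{(n)})$ be their weighted disjoint union. Stage $0$ is the trivial cocycle on a point.

Given stage $n$, choose a finite set $F_n\subset A$, containing the earlier ones, and $d_n>0$, such that distinct types occurring at stage $n$ differ by at least $d_n$ somewhere on $F_n$. Put
$$\varepsilon_{n+1}=2^{-n-1}\min(\varepsilon,d_0/4,\dots,d_n/4).$$
Take $(Y_j,\beta_j,q_j)$ from Lemma 3.5 for $\varepsilon_{n+1}$ and $F_n$. To form stage $n+1$, replace each $(X_i,\alpha_i)$ by:

- a copy of itself, with weight $p_i/2$;
- for each $j$, the cocycle $\alpha_i\beta_j$ on an ergodic joining of $X_i$ and $Y_j$, with weight $p_iq_j/2$.

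Using (J2), choose the joining so that the type changes whenever $\chi_{\alpha_i}\chi_{\beta_j}\ne\chi_{\alpha_i}$.

The space $Z_{n+1}$ extends $Z_n$, and
$$\|\alpha^{(n+1)}(g)-\alpha^{(n)}(g)\|_2\le m\varepsilon_{n+1}\qquad(g\in Q^m).$$
On the inverse limit $Z$, the cocycles therefore converge in $L^2$, uniformly on each $Q^m$, to a measurable cocycle $\alpha$. Since $Q$ is a neighbourhood of $e$, the representation $\rho_\alpha$ is continuous. In it, $\delta(1)\le\varepsilon$. At every stage we also have
$$\|\alpha_i\|_{\nu_0}\le\varepsilon,\qquad\sum_ip_i\|\alpha_i(g)-1\|_2^2\le\varepsilon^2\quad(g\in Q).\tag{3}$$

**Few types are stuck.** Call a type $\chi$ *stuck at stage $n$* if the indices $j$ with $\chi\chi_{\beta_j}=\chi$ have total weight greater than $1/2$. For fixed $j$, integrate the second inequality in (3) against $\nu_{\beta_j}$. Lemma 3.4 gives
$$\sum_{i:\ \chi_{\alpha_i}\chi_{\beta_j}=\chi_{\alpha_i}}p_i\le64\varepsilon^2/\gamma.$$
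Averaging over $j$, the components with stuck type have total weight at most $128\varepsilon^2/\gamma\le1/2$.

**A central subalgebra.** For $z\in Z$, let $\chi_n(z)$ be the type of its component at stage $n$. Let $F=\bigcup F_n$. For $a\in F$, the values $\chi_n(z)(a)$ converge uniformly in $z$ to a function $\Phi_a(z)$, and
$$|\Phi_a(z)-\chi_n(z)(a)|\le\sum_{k>n}\varepsilon_k\le d_n/4\qquad(a\in F_n).$$
Thus $\Phi=(\Phi_a)_{a\in F}$ determines every $\chi_n$. Likewise, $\chi_{n+1}$ determines $\chi_n$.

With $P$ the Koopman projection, we have $\chi_n(\cdot)(a)=P\alpha^{(n)}(a)$, and hence $\Phi_a=P\alpha(a)$. This is an $L^2$ limit of convex combinations of the bounded functions $g\alpha(a)$. As multiplication operators, those functions are $\rho_\alpha(gag^{-1})$. So $\Phi_a\in\rho_\alpha(G)''$. Being invariant, $\Phi_a$ is central.

**Its atoms have total measure at most $1/2$.** Let $B$ be a level set of $\Phi$ of positive measure. Let $B_n\supset B$ be the corresponding level set of $\chi_n$. The sets $B_n$ decrease.

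Suppose the type on $B_n$ is not stuck at stage $n$. Then at least half of $B_n$ keeps its type at the next stage, and at least a quarter changes type. Hence $B_{n+1}$ has at most $3/4$ of the measure of $B_n$. This can happen only finitely often, so the points of $B$ are stuck at all large stages. By Fatou's lemma, the union of all such $B$ has measure at most $1/2$.

On its invariant complement $Z'$, the law of $\Phi$ is non-atomic. The restriction of $\rho_\alpha$ to $L^2(Z')$ is therefore diffuse. But $\|1_{Z'}\|\ge1/\sqrt2$ and $\delta(1_{Z'})\le\varepsilon\le\varepsilon_0/2$. This contradicts (1). ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** The hypothesis implies (F), and it implies $(*)$ for the image of $Q$ in $G/R$. That image is Kazhdan by Theorem I. Let $R=R_0\supset\dots\supset R_d=\{e\}$ be the closures of the derived subgroups of $R$. They are normal in $G$ and have abelian successive quotients. Apply Proposition 3.1 successively to $G/R_1,\dots,G/R_d$. ∎

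For Theorem B we use three classical facts about a group $S\in\mathcal S$ without property (T). Such a group has rank one.

- **(S1)** Coefficients of representations without invariant vectors vanish at infinity [HM].
- **(S2)** No compact neighbourhood of $e$ is conjugation-invariant, since a split torus expands a unipotent subgroup.
- **(S3)** There are a Gelfand pair $(S,K)$ and distinct positive definite spherical functions $\varphi_s$, $0\le s\le1$, with $\varphi_0=1$, depending continuously on $s$ uniformly on compact sets. This is the spherical complementary series; see [Ko] for Lie groups and [Mat] for $p$-adic groups.

The representation defined by $t^{-1}\int_0^t\varphi_s\,ds$ is diffuse. Indeed, the cyclic vector has a nonzero $K$-fixed projection to any factorial subrepresentation. The commutative algebra $L^1(K\backslash S/K)$ acts by scalars on the $K$-fixed vectors there. This would give an atom in the representing measure, contrary to uniqueness in the Bochner–Godement theorem. Letting $t\to0$ shows that **no relatively compact subset of $S$ satisfies (F)**.

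**Proof of Theorem B.** Kazhdan sets satisfy (F). We show that the converse, for standard sets, is preserved by (C1)–(C3). Let $Q$ be standard and satisfy (F).

We use the following observation. If $N$ is closed and normal, the image of $Q$ in $G/N$ is Kazhdan, and
$$\operatorname{dist}(\xi,\mathcal H^N)\le C'\delta_Q(\xi)\tag{4}$$
in all representations, then $Q$ is Kazhdan. This follows by projecting onto the $G$-invariant subspace $\mathcal H^N$.

*Case (C1).* The image of $Q$ in $G/N$ satisfies (F), so it is Kazhdan by induction. If $N$ is abelian, apply Proposition 3.1. If $N$ has property (T), a compact Kazhdan set of $N$ lies in some $Q^m$, which gives (4).

*Case (C2).* Let $N$ be the given subgroup. Choose coset representatives in $Q^m$, including $e$. By Schreier's lemma, $Q_0=N\cap Q^{2m+1}$ is standard in $N$.

If $\rho$ is a diffuse representation of $N$, then $\operatorname{Ind}_N^G\rho$ is diffuse. To see this, suppose it has a factorial subrepresentation $\sigma$. The finite group $G/N$ acts ergodically on the centre of $\sigma(N)''$, so this centre is finite-dimensional. Hence $\sigma|_N$ has a factorial subrepresentation. This is impossible, because $\sigma|_N$ lies in a direct sum of conjugates of $\rho$.

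Placing a unit vector $\xi$ of $\rho$ at each coset representative and normalizing gives a unit vector $\tilde\xi$ with $\delta_Q(\tilde\xi)\le\delta_{Q_0}(\xi)$. Thus $Q_0$ satisfies (F), and is Kazhdan by induction. This gives (4). The image of $Q$ generates the finite group $G/N$, so it is Kazhdan there.

*Case (C3).* By the argument for (C1), we may assume that $S$ does not have property (T). The image of $Q$ in $H$ is Kazhdan by induction. Its image in $S$ satisfies (F), so it is not relatively compact.

Suppose $\pi$ has no nonzero $S$-invariant vector but has a unit vector $\xi$ with $\delta(\xi)<1$. Put $M=\pi(S)''$. The representation on $L^2(M)$ factors through $S$. By (2), the coefficient of $\omega_\xi^{1/2}$ has real part at least $1-\delta(\xi)>0$ on $Q$. Hence (S1) gives $P\omega_\xi^{1/2}\ne0$.

So $M$ has a conjugation-invariant normal state $\omega$. By (S1) again, $\{s\in S:|\omega(\pi(s))|\ge1/2\}$ is a compact conjugation-invariant neighbourhood of $e$. This contradicts (S2). Thus (4) holds with $N=S$ and $C'=1$. ∎

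### Members of $\mathcal C$

Virtually solvable groups belong to $\mathcal C$ by (C1) and (C2). So do Moore groups, since they have an open normal finite-index subgroup with relatively compact commutator subgroup [Ro].

By the Gleason–Yamabe theorem, an almost connected locally compact group is, modulo a compact normal subgroup, a Lie group with finitely many components. Pass to its identity component, divide by the radical, and then divide by the centre. The result is a finite product of groups in $\mathcal S$. This also covers real and complex algebraic groups.

Let $\mathbf G$ be a linear algebraic group over a $p$-adic field $k$, and let $\prod\mathbf S_i$ be the adjoint semisimple quotient of $\mathbf G^0$. The map $\mathbf G^0(k)\to\prod\mathbf S_i(k)$ has solvable kernel and open image of finite index. Anisotropic factors are compact. For isotropic factors, $\mathbf S_i(k)^+$ is simple, open and of finite index in $\mathbf S_i(k)$; see [Mar, Chapter I]. The image therefore has an open normal finite-index subgroup that is a product of a compact group and groups in $\mathcal S$. Hence $\mathbf G(k)\in\mathcal C$.

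### Recovering [BG, Theorem 2.3]

That theorem assumes that $Q$ satisfies $(*)$, that $W_n$ increases to $G$, and that either $W_1$ is a neighbourhood of $e$ or $G$ is locally compact. It concludes that some $Q\cup W_n$ is Kazhdan.

Under these hypotheses, $H_n=\langle Q\cup\overline{W_n}\rangle$ is open for large $n$. Applying $(*)$ to $\ell^2(G/H_n)$ shows that $H_n$ has finite index. Thus $H_n=G$ eventually, and Theorem I, or Theorem A, applies to $Q\cup\overline{W_n}$. Taking closures does not affect the Kazhdan property.

## 5. Proof of Theorem C

**Part 1.** Let $\xi$ be a $(Q,\sqrt{2c})$-invariant unit vector of $\pi$. We may assume that $\pi$ is cyclic, hence separable. Decompose it as a direct integral of irreducible representations.

If the exceptional classes had measure zero, Fatou's lemma would give
$$\limsup_N\frac1N\sum_{k\le N}\operatorname{Re}\langle\pi(g_k)\xi,\xi\rangle\le1-c.$$
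But every term is at least $1-\delta_Q(\xi)^2/2>1-c$. Since there are only countably many exceptional classes, one of them has positive measure. It is then a subrepresentation of $\pi$ [Di, §8.1]. Thus $Q$ satisfies (F), and Theorem B gives the first assertion.

For the second, the subgroups $\langle\overline{W_n}\rangle$ are eventually open by Baire's theorem. By compact generation, one of them is $G$. Apply Theorem B to $Q\cup\overline{W_n}$. ∎

If the exceptional representations are finite-dimensional, this argument gives $(*)$. Both conclusions then hold without assuming $G\in\mathcal C$ or compact generation.

For the converse we use an elementary device.

**Concatenation.** Given finitely supported probability measures $\nu_n$, there is a sequence in the union of their supports with the following property. Its $N$th empirical measure is, up to $o(1)$ in total variation, a convex combination of measures $\nu_n$ with $n\ge n(N)$, where $n(N)\to\infty$. To construct it, approximate $\nu_n$ within $1/n$ by the empirical measure of a finite block. Repeat this block until the length of the next block is less than $1/n$ of the length already used, and then move on.

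**Part 2.** Choose $\kappa>0$ with $\delta_Q(\xi)\ge\kappa\|\xi-P\xi\|$ in all representations. Let $f\in L^1(G)$ be a strictly positive probability density, and put $T=f^**f$. In every representation, $\pi(T)^n$ decreases strongly to $P$. Let $h_n$ be probability densities whose supports shrink to $e$.

For a finitely supported probability measure $\nu$ on $Q$, define
$$y_{n,\nu}=h_n^*\Big(\int(2-g-g^{-1})\,d\nu(g)-\kappa^2(1-T^n)\Big)h_n\in C^*(G).$$
Since $1-\pi(T)^n\le1-P$, every positive functional $\varphi$ satisfies $\sup_\nu\varphi(y_{n,\nu})\ge0$. The positive functionals of norm at most one form a weak-* compact convex set. The minimax theorem therefore gives $\nu_n$ with $y_{n,\nu_n}\ge-1/n$.

If $\pi$ has no invariant vectors, then $\pi(h_n)\to1$ and $\pi(T)^n\to0$ strongly. For each unit vector $\xi$ it follows that
$$\liminf_n\int\|\pi(g)\xi-\xi\|^2d\nu_n\ge\kappa^2.$$
Concatenation gives the required sequence, with $c=\kappa^2/2$. ∎

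## 6. Proof of Theorem D

Write $\mathrm e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance to $0$ in $\mathbb T$.

**Part 1.** Let $(n_k)$ be partially equidistributed off $E$, with constant $c$. Suppose that $Q=\{n_k\}$ generates $\mathbb Z$ but is not Kazhdan. We show that $E$ is not thin.

Choose $t_n>0$ with $\sum nt_n<\sqrt c$. By the spectral theorem, and because $Q$ generates, there are probability measures $\sigma_n$ with $\sigma_n(\{0\})=0$ and
$$\int|\mathrm e(kx)-1|^2d\sigma_n\le t_n^2\qquad(k\in Q\cup\{1\}).$$
The functions
$$d_N(x)=\Big(\frac1N\sum_{k\le N}|\mathrm e(n_kx)-1|^2\Big)^{1/2}$$
are continuous, even and subadditive. Choose $x_n$ independently with laws $\sigma_n$. The expectation of $\sum_nn\,d_N(x_n)$ is at most $\sum nt_n$ for every $N$, as is that of $\sum_n n\|x_n\|$. By Fatou's lemma, some outcome satisfies
$$x_n\ne0\ \text{ for all }n,\qquad\sum_nn\|x_n\|<\infty,\qquad\liminf_N\sum_nn\,d_N(x_n)<\sqrt c.$$

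The group $\Lambda=\{m\in\mathbb Z^{\mathbb N}:m_n/n\to0\}$ is Polish for the norm $\sup_n|m_n|/n$. The map $m\mapsto\sum m_nx_n$ is a continuous homomorphism to $\mathbb T$. Its image $H$ is Polish in the quotient topology. The nonzero elements $x_n$ tend to zero in that topology, so $H$ is non-discrete and hence uncountable.

Every $x$ in the image of the unit ball of $\Lambda$ has $\liminf_Nd_N(x)<\sqrt c$. Since
$$\frac1N\sum_{k\le N}\operatorname{Re}\mathrm e(n_kx)=1-\tfrac12d_N(x)^2,$$
this forces $x\in E$. Countably many translates of that image cover $H$. ∎

**Part 2.** Let $|\cdot|_H$ be the distance to zero for a complete invariant metric on $H$. The functions $f_n(x)=2^n(1-2^n\|x\|)_+$, $n\ge1$, have integral one and summable Fourier coefficients
$$\widehat f_n(m)=\Big(\frac{\sin(\pi m2^{-n})}{\pi m2^{-n}}\Big)^2.$$

We choose $x_N\in H$ and increasing integers $L_N$, starting with $L_0=1$. Neighbourhoods of zero in $H$ are uncountable. We can therefore choose $x_N$ so that $x_1,\dots,x_N$ satisfy no nontrivial integer relation in $\mathbb T$, and
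$$|x_N|_H\le8^{-N},\qquad\|kx_N\|\le2^{-N}\quad(1\le k\le L_{N-1}).$$
Put $w_N(k)=\prod_{n\le N}f_n(kx_n)$. For $m\in\mathbb Z^N$, put $c(m)=\prod\widehat f_n(m_n)$ and $x(m)=\sum m_nx_n$. Then
$$u_L(x):=\frac1L\sum_{k=1}^Lw_N(k)\mathrm e(kx)=\sum_mc(m)\,\frac1L\sum_{k=1}^L\mathrm e\big(k(x-x(m))\big).$$
The coefficients $c(m)$ are summable and the points $x(m)$ are distinct. Each inner average has modulus at most one and tends to zero uniformly outside any neighbourhood of $x(m)$. Truncating the sum, we can thus choose $L_N$ such that $u_{L_N}(0)\ge1/2$ and, for all $x$,
$$|u_{L_N}(x)|\le\frac1N+\sup\{c(m):\|x-x(m)\|\le1/N\}.\tag{5}$$
Let $\nu_N$ be the probability measure on $\{1,\dots,L_N\}$ proportional to $w_N$.

All these measures are supported in
$$Q=\{k\in\mathbb Z:\|kx_n\|\le2^{-n}\text{ for all }n\}.$$
For $n\le N$ this follows from the support of $f_n$, and for $n>N$ from the choice of $x_n$. The set $Q$ contains $1$. The nontrivial characters $x_n$ show that it is not Kazhdan.

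Suppose $\int\mathrm e(kx)\,d\nu_N(k)\not\to0$. By (5), for some $b>0$ the point $x$ is a limit of points $x(m)$ with $c(m)\ge b$. These points lie in
$$\Big\{\sum_nm_nx_n:|m_n|\le2^n/\sqrt b\Big\}.$$
This is a compact subset of $H$, since $\sum2^n|x_n|_H<\infty$. Hence $x\in H$. Concatenating the $\nu_N$ and prepending $1$ gives the required sequence. ∎

**Large thin sets.** Call a closed set *porous* if, for some $b>0$, every arc $I$ contains a subarc of length $b|I|$ that misses the set. Every countable union of porous closed sets is thin.

Indeed, suppose countably many translates of such sets cover an uncountable Polishable group $H$. By Baire's theorem, one translate contains a nonempty open subset of $H$. For every $m$ it then contains a progression $x,x+y,\dots,x+my$ with $0<\|y\|<1/m$. This contradicts porosity.

For example, the numbers whose binary expansion omits some finite word form a thin set of Hausdorff dimension $1$.

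## 7. Two examples

**Example 7.1.** Let any countable group $K$ act by automorphisms on a countable abelian group $A$. Suppose that the orbit of a finite set $F$ generates $A$, and that $\widehat A$ has only countably many ergodic $K$-invariant probability measures. Then $K\cup F$ is Kazhdan in $A\rtimes K$.

Indeed, a $(K\cup F,1/2)$-invariant vector yields a nonzero $K$-fixed vector. Its spectral measure is invariant, hence a countable combination of ergodic measures. The representation therefore contains $L^2(\widehat A,\mu)$ for some ergodic $\mu$. This subrepresentation is irreducible, and it is either trivial or nontrivial on $A$. It is infinite-dimensional when $\mu$ is non-atomic, so the argument does not verify $(*)$. It does verify the hypothesis of Theorem A with $R=A$.

**Example 7.2.** Fell's group $G=\mathbb Q_p\rtimes\mathbb Z_p^\times$ is metabelian and has countable dual. Its irreducible representations are the characters of $\mathbb Z_p^\times$ and one infinite-dimensional representation for each orbit $p^n\mathbb Z_p^\times$.

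The constant sequence $g_k=e$ is therefore vacuously equidistributed off a countable set. However, none of the compact open subgroups $W_n=p^{-n}\mathbb Z_p\rtimes\mathbb Z_p^\times$ is Kazhdan, as $\ell^2(G/W_n)$ shows. These subgroups increase to $G$, so compact generation is needed in Theorem C(1).
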